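\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Short proofs for the Riesz projection]{Short proofs for the critical exponents of the Riesz projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Brevig, Llinares, and Seip showed that the Riesz projection on $\mathbb{T}^2$ can be a contraction from $L^q$ to $L^p$ only if $q\geq 4/3$ and $p\leq 4-q^\ast$, where $q^\ast$ is the conjugate exponent. We give a short proof, based on a test function whose projection can be read off by inspection. We also give an elementary proof of their theorem on the endpoint case $q=1$ on $\mathbb{T}$, including the description of the extremal functions.
\end{abstract}

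\maketitle

\section{Introduction}
This note is concerned with the two principal theorems of Brevig, Llinares, and Seip \cite{BLS} on the contractivity of the Riesz projection. The problem behind them goes back to Marzo and Seip \cite{MS} and to a conjecture of Brevig, Ortega-Cerd\`a, Seip, and Zhao \cite{BOSZ}.

Let $m$ be normalized Lebesgue measure on the torus $\mathbb{T}^d$. We write $\|f\|_p$ for the usual (quasi-)norm of $L^p(\mathbb{T}^d)$ when $0<p\leq\infty$, and
\[\|f\|_0 \coloneqq \exp\left(\int_{\mathbb{T}^d} \log|f|\,dm\right)\]
for the geometric mean. The \emph{Riesz projection} is given by
\[P_+\psi(z) \coloneqq \sum_{\alpha_1,\ldots,\alpha_d\geq0} \widehat{\psi}(\alpha)\,z^\alpha.\]
The \emph{critical exponent} $\mathfrak{p}_d(q)$ is the supremum of those $p\geq0$ for which
\begin{equation}\label{eq:contr}
	\|P_+\psi\|_p \leq \|\psi\|_q
\end{equation}
holds for all $\psi$ in $L^q(\mathbb{T}^d)$, and it is $-1$ if there is no such $p$. When $q<1$, we ask for \eqref{eq:contr} only for smooth $\psi$.

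The first theorem concerns the circle. We need only the following facts about the Hardy spaces $H^p$, $p>0$, of the unit disc $\mathbb{D}$ (see \cite[Chapter~2]{Duren}). A nontrivial $\varphi$ in $H^p$ has radial limits almost everywhere, and $\varphi=I\Phi$ with $I$ inner and $\Phi$ outer. We normalize the factors so that $\Phi(0)>0$, and then
\begin{equation}\label{eq:outer}
	|\varphi(0)| \leq \Phi(0) = \|\varphi\|_0.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{BLS}}]\label{thm:L1}
	Let $\psi$ be a nontrivial function in $L^1(\mathbb{T})$. Then $P_+\psi$ is in $H^p$ for $0<p<1$, and
	\begin{equation}\label{eq:L1}
		\|P_+\psi\|_0 \leq \|\psi\|_1.
	\end{equation}
	The two sides are equal precisely when $P_+\psi$ is nontrivial and its inner factor $I$ satisfies $\overline{I}\psi\geq0$ almost everywhere.
\end{theorem}

The second theorem has the longest proof in \cite{BLS}, and it is our main target. Here and below, $1/q+1/q^\ast=1$.

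\begin{theorem}[{\cite[Theorem~3]{BLS}}]\label{thm:d2}
	We have $\mathfrak{p}_2(q)\leq 4-q^\ast$ for $\frac43\leq q\leq\infty$, and $\mathfrak{p}_2(q)=-1$ for $0<q<\frac43$.
\end{theorem}

Our proof of Theorem~\ref{thm:d2} consists of a parity argument and one second-order Taylor formula. It covers all exponents, including $p=0$, $q\leq1$, and $q=\infty$. For Theorem~\ref{thm:L1}, the gain is in the tools rather than in the length. Our proof takes more lines than the one printed in \cite{BLS}, but it dispenses with the two nonelementary facts on which that proof rests.

The conjecture from \cite{BOSZ} is now a theorem: on the circle,
\begin{equation}\label{eq:FL}
	\|P_+\psi\|_{4/q^\ast} \leq \|\psi\|_q, \qquad 1\leq q\leq\infty.
\end{equation}
The case $q=1$ is \eqref{eq:L1}, the cases $q=4/3$ and $q=\infty$ come from \cite{MS}, and the whole range $1<q<\infty$ was settled by Fu and Li \cite{FL}. The extremal functions for the remaining values of $q$ have since been found by Casta\~no-Mar\'in \cite{CM}. We use \eqref{eq:FL} only to record the following known consequence, which contains Corollaries~4 and~5 of \cite{BLS}.

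\begin{corollary}\label{cor:d2}
	$\mathfrak{p}_2(q)=4-q^\ast$ for $\frac43\leq q\leq\infty$.
\end{corollary}

\subsection*{Organization} Section~\ref{sec:earlier} describes the earlier proofs and the ideas that we borrow. Theorem~\ref{thm:L1} is proved in Section~\ref{sec:L1}, and Theorem~\ref{thm:d2} and its corollary in Section~\ref{sec:d2}. The proofs of the two theorems are independent of each other.

\section{The earlier proofs}\label{sec:earlier}
The proof of Theorem~\ref{thm:L1} in \cite{BLS} starts from Kolmogorov's theorem, which provides the factorization $P_+\psi=I\Phi$. It then uses the identity
\begin{equation}\label{eq:division}
	P_+(\overline{I}\psi)=\Phi,
\end{equation}
which is inferred from a splitting of $\psi$ into an analytic and an anti-analytic part in $L^p$ for $p<1$. The identity is true, and it is immediate when $\psi$ is in $L^2$. In $L^1$ it needs further justification, because such splittings are not unique: the functions $1/(1-z)$ and $\overline{z}/(1-\overline{z})$ add up to $0$ almost everywhere on $\mathbb{T}$. In this generality, \eqref{eq:division} belongs to the theory of division of Cauchy integrals by inner functions (see \cite{VGH} and \cite[Chapter~6]{CMR}).

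We keep the idea from \cite{BLS} of pairing with the inner factor, but we use it only for finite Blaschke products. To reach $L^1$, we add a constant and average over its argument. This is the classical device behind Cartan's identity in Nevanlinna theory \cite[Chapter~1]{Hayman}, and it is related to Frostman's way of removing singular inner factors. It yields Kolmogorov's theorem along the way. The case of equality then follows by differentiating \eqref{eq:L1} itself, much as in the standard proof that a unital functional of norm one is positive.

Theorem~\ref{thm:d2} is proved in \cite{BLS} by testing \eqref{eq:contr} on
\[\psi=|f|^{q^\ast-2}f, \qquad f(z)=z_1z_2+\varepsilon(z_1^2-z_2^2),\]
a choice suggested by the theory of dual extremal problems. The norm of $\psi$ and two of its Fourier coefficients are computed as binomial series. The quotient of the latter two series is inserted into a fourth series for $\|P_+\psi\|_p$, and the results are compared up to order $\varepsilon^4$. The only other argument known to us is due to Kovalev \cite[Remark~4.3]{Kovalev}. It is stated for Fourier partial sums on $\mathbb{T}$ and corresponds to the single case $q=\infty$. There the test function is $e^{i\varepsilon\cos\theta}$, whose Fourier coefficients are likewise expanded up to order $\varepsilon^4$.

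From \cite{BLS} we take the idea of multiplying $z_1z_2$ by a function of $z_1\overline{z_2}$ that is, to first order, a purely imaginary perturbation of $1$. What is new is the choice of this function. We prescribe the squares of its real and imaginary parts, in such a way that $P_+$ replaces the real part by its mean and leaves the imaginary part alone. Every quantity that we need is then an instance of one formula.

\section{The endpoint case \texorpdfstring{$q=1$}{q=1}}\label{sec:L1}
We will use Jensen's formula twice, the second time in the form
\begin{equation}\label{eq:cartan}
	\int_{\mathbb{T}} \log|w+\delta\zeta|\,dm(\zeta) = \log\max(|w|,\delta), \qquad w\in\mathbb{C},\quad \delta>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
	The function $\varphi\coloneqq P_+\psi$ is analytic in $\mathbb{D}$. For $0<r<1$, let $\psi_r$ be the Poisson integral of $\psi$ at radius $r$ and put $\varphi_r(z)\coloneqq\varphi(rz)$, so that $P_+\psi_r=\varphi_r$ and $\|\psi_r\|_1\leq\|\psi\|_1$. Given a constant $c$, write $\varphi_r+c=BF$, where $B$ is the finite Blaschke product formed from the zeros in $\mathbb{D}$. (Take $B=1$ if $\varphi_r+c\equiv0$.) Jensen's formula and orthogonality in $L^2$ give
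	\[\|\varphi_r+c\|_0 = |F(0)| = |\langle \varphi_r+c,B\rangle| = |\langle\psi_r+c,B\rangle| \leq \|\psi\|_1+|c|.\]
	We take logarithms and average over the circle $|c|=\delta$. Since $\log|\varphi_r+c|$ is bounded above, Fubini's theorem applies, and \eqref{eq:cartan} yields
	\begin{equation}\label{eq:max}
		\int_{\mathbb{T}} \log\max(|\varphi_r|,\delta)\,dm \leq \log(\|\psi\|_1+\delta).
	\end{equation}
	Subtracting $\log\delta$ from both sides, we see that $m(\{|\varphi_r|>e\delta\})\leq\|\psi\|_1/\delta$ for all $r$ and $\delta$. Hence $\varphi$ is in $H^p$ for $0<p<1$. Letting $r\to1^-$ in \eqref{eq:max}, we get $\|\varphi\|_0\leq\|\psi\|_1+\delta$ from Fatou's lemma. This proves \eqref{eq:L1}, as $\delta>0$ is arbitrary.

	The inequality is strict if $\varphi$ is trivial, so suppose that $\varphi=I\Phi$. For real $t$ we have $P_+(I+t\psi)=I(1+t\Phi)$. Therefore, by \eqref{eq:outer} and \eqref{eq:L1},
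	\[1+t\Phi(0) \leq \|1+t\Phi\|_0 \leq \|I+t\psi\|_1 = \int_{\mathbb{T}} |1+t\overline{I}\psi|\,dm.\]
	The two ends of this chain agree at $t=0$, and hence so do their derivatives there. We may differentiate under the integral sign, since the difference quotients are bounded by $|\psi|$. Thus
	\[\|\varphi\|_0 = \Phi(0) = \int_{\mathbb{T}} \operatorname{Re}(\overline{I}\psi)\,dm,\]
	and the last integral equals $\|\psi\|_1$ exactly when $\overline{I}\psi\geq0$ almost everywhere.
\end{proof}

For $\psi(e^{i\theta})=1+\cos\theta$ we have $P_+\psi(z)=1+z/2$, so $\|P_+\psi\|_p>\|P_+\psi\|_0=1=\|\psi\|_1$ for every $p>0$. Together with \eqref{eq:L1}, this shows that $\mathfrak{p}_1(1)=0$.

\section{The critical exponent in two dimensions}\label{sec:d2}
For $z$ on $\mathbb{T}^2$, we write $z_1\overline{z_2}=e^{i\theta}$ and note that $\theta$ is uniformly distributed modulo $2\pi$. The following lemma contains the only expansion that we need.

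\begin{lemma}\label{lem:taylor}
	Fix $0\leq s<\infty$ and a real number $b$. Suppose that $|f|^2=a+bt\cos2\theta$ on $\mathbb{T}^2$, where the number $a$ satisfies $a=1+O(t)$ as $t\to0^+$. Then
	\[\|f\|_s^2 = a+\frac{s-2}{8}\,b^2t^2+O(t^3).\]
\end{lemma}

\begin{proof}
	Put $x\coloneqq bt/a$. By Taylor's formula, the means of $(1+x\cos2\theta)^{s/2}$ and $\log(1+x\cos2\theta)$ are
	\[1+\frac{s(s-2)}{16}x^2+O(t^3) \qquad\text{and}\qquad -\frac{x^2}{4}+O(t^3).\]
	Raise the first to the power $2/s$ if $s>0$, and exponentiate the second if $s=0$. In either case $\|f\|_s^2/a=1+(s-2)x^2/8+O(t^3)$, and $ax^2=b^2t^2+O(t^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d2}]
	Let $0\leq p<\infty$ and $0<q\leq\infty$, and assume that \eqref{eq:contr} holds for all smooth functions on $\mathbb{T}^2$. Fix a real number $\lambda$. For small $t>0$, set
	\[\psi\coloneqq z_1z_2(u+iv), \qquad u\coloneqq\sqrt{1+(\lambda-1)t\cos2\theta}, \qquad v\coloneqq\sqrt{2t}\cos\theta.\]
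	The projection keeps the monomial $z_1z_2e^{in\theta}=z_1^{1+n}z_2^{1-n}$ if $|n|\leq1$ and annihilates it otherwise. Since $u$ has only even frequencies $n$, and $v$ only the frequencies $\pm1$, it follows that
	\[P_+\psi=z_1z_2(\|u\|_1+iv).\]
	Because $v^2=t+t\cos2\theta$, we have the exact formulas
	\[|\psi|^2=1+t+\lambda t\cos2\theta \qquad\text{and}\qquad |P_+\psi|^2=\|u\|_1^2+t+t\cos2\theta.\]
	We now apply Lemma~\ref{lem:taylor} to $u$, to $P_+\psi$, and, if $q<\infty$, to $\psi$:
	\begin{align*}
		\|u\|_1^2 &= 1-\tfrac18(\lambda-1)^2t^2+O(t^3), \\
		\|P_+\psi\|_p^2 &= \|u\|_1^2+t+\tfrac18(p-2)t^2+O(t^3), \\
		\|\psi\|_q^2 &= 1+t+\tfrac18(q-2)\lambda^2t^2+O(t^3).
	\end{align*}
	For $q<\infty$, a comparison of the coefficients of $t^2$ shows that \eqref{eq:contr} forces
	\[p \leq 2+(\lambda-1)^2+(q-2)\lambda^2 = 3-2\lambda+(q-1)\lambda^2.\]
	If $\frac43\leq q<\infty$, then $\lambda=1/(q-1)=q^\ast-1$ gives $p\leq4-q^\ast$. If $q<\frac43$, then $\lambda=3$ gives $p\leq9q-12<0$, so no $p\geq0$ is admissible. If $q=\infty$, we take $\lambda=0$. Then $\|\psi\|_\infty^2=1+t$, and the same comparison gives $p\leq3=4-q^\ast$.
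\end{proof}

We close with the matching lower bound, which comes from the iteration argument of \cite{MS} and \cite{BLS}.

\begin{proof}[Proof of Corollary~\ref{cor:d2}]
	Put $s\coloneqq4/q^\ast$ and $p\coloneqq4/s^\ast=4-q^\ast$, so that $s\geq1$ and $0\leq p\leq s\leq q$. Write $P_+=P_1P_2$, where $P_j$ is the Riesz projection in the variable $z_j$. We apply \eqref{eq:FL} in the variable being projected and the monotonicity of the integral means in the other variable. Doing so twice, we obtain
	\[\|P_1P_2\psi\|_p\leq\|P_2\psi\|_s\leq\|\psi\|_q.\]
	Hence $\mathfrak{p}_2(q)\geq4-q^\ast$, and Theorem~\ref{thm:d2} gives the reverse inequality.
\end{proof}

At the endpoint $q=4/3$, this argument needs only Theorem~\ref{thm:L1} and the inequality of Marzo and Seip, so the identity $\mathfrak{p}_2(4/3)=0$ does not depend on \cite{FL}.

\end{document}
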